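# Mutual Information and the Area Law in Interacting Statistical Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mutual information between two regions in the Euclidean $\varphi^4_3$ theory, in the continuum and in infinite volume, at arbitrary coupling and mass parameter. We show that it is finite for any two bounded open regions at a positive distance, and that it agrees with the mutual information of the free field up to an explicit error term. For a gap of width $\varepsilon$ along a smooth surface, this yields an area law with leading term $\zeta(3)\,\mathrm{Area}/(16\pi\varepsilon^2)$, independently of the coupling. For Lipschitz regions, the mutual information is infinite as soon as the regions touch, even at a single point. We also prove a dimension-free stability bound for the mutual information of Gaussian measures, which gives the corresponding area law for $P(\varphi)_2$ theories with a spatial cut-off.

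## 1 Introduction

Mutual information measures the total statistical dependence between two parts of a system. It is used to study phase transitions in classical spin systems [1], and it provides a cut-off independent substitute for the entanglement entropy in quantum field theory [2]. In thermal lattice systems it obeys an area law: it is bounded by a multiple of the number of boundary sites [3]. This bound diverges with the inverse lattice spacing, so it says nothing about continuum theories.

Schröfl and Floerchinger [4] took up the continuum problem for the free scalar field $\mu$ of mass $m>0$. They proved that the mutual information $I_\mu(A:B)$ is finite for bounded open regions at a positive distance and infinite for two rectangles sharing a face. They also gave a formal argument for an area law, and conjectured that features of this kind survive in interacting theories.

In this work we establish finiteness, divergence at contact and a quantitative area law for the $\varphi^4_3$ theory $\nu$ on $\mathbb R^3$. We make no smallness assumption, so the critical point and the ordered phase are included. The Gaussian equivalence criteria used in [4] are not available here. Nor can one simply perturb around the free field, since the $\varphi^4_3$ measure is singular with respect to it already on a torus [5].

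The geometry of the regions enters through one number. Let $A,B$ be non-empty open subsets of the ball $\mathbb B_R\subset\mathbb R^3$, and let $d_A,d_B$ be the distances to them. We set

$$
\rho=d_A+d_B,\qquad \Omega=\mathbb B_{3R},\qquad N=N(A,B)=\int_\Omega\frac{\mathrm d^3x}{\rho(x)^3}. \tag{1}
$$

One always has $N\ge1/5$, and $N$ is finite precisely when $\operatorname{dist}(A,B)>0$. For a gap of width $\varepsilon$ along a surface, $N$ is of order $\mathrm{Area}/\varepsilon^2$. Our main result requires no regularity of the regions.

**Theorem** (Theorem 14). *For every $\varphi^4_3$ theory $\nu$ and every $R>0$ there is a constant $C$ such that, for all non-empty open $A,B\subset\mathbb B_R$ at a positive distance,*

$$
I_\mu(A:B)\le CN,\qquad |I_\nu(A:B)-I_\mu(A:B)|\le CN^{9/10}.
$$

For regular regions this determines the leading divergence.

**Theorem** (Theorems 15 and 16). *Let $\nu$ be a $\varphi^4_3$ theory. If $A$ has a $C^2$-boundary, $\overline A\subset\mathbb B_R$ and $B_\varepsilon=\{x\in\mathbb B_R:d_A(x)>\varepsilon\}$, then*

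$$
\lim_{\varepsilon\to0}\varepsilon^2I_\nu(A:B_\varepsilon)=\frac{\zeta(3)}{16\pi}\,|\partial A|.
$$

*Furthermore, the mutual information between two disjoint bounded Lipschitz regions is finite if and only if their distance is positive.*

One of our tools applies to any theory, in any dimension.

**Theorem** (Theorem 6). *If a theory $\nu$ has relative entropy $D$ with respect to $\mu$ on a region containing $A$ and $B$, then $\sqrt{I_\nu(A:B)}$ and $\sqrt{I_\mu(A:B)}$ differ by at most $3\sqrt D$.*

To our knowledge, even the finiteness of $I_\nu(A:B)$ was not known for the $\varphi^4_3$ theory on $\mathbb R^3$. The closest result we are aware of is the proof by Barashkov and Gunaratnam [6] of the Markov property across flat sections of a cylinder.

Our method owes most to Bauerschmidt and Dagallier [7]. They combined the Ding–Song–Sun inequality [8] with the skeleton inequalities of Brydges, Fröhlich and Sokal [9, 10] to prove a log-Sobolev inequality. We combine the same inequalities with derivative formulae for Gaussian channels [11, 12]. The new difficulty is that the resulting mass terms depend on position, are arbitrarily large, and live on arbitrary sets. The lower bound uses a martingale coupling of the kind introduced in [13] and, for field theories, in [14].

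In the free case, the determinants and loop integrals below are familiar from Markov loops [15] and the Casimir effect [16, 17]. The constant $\zeta(3)/16\pi$ is the parallel-plate value suggested by the proximity force approximation, see, e.g., [18].

*Outline of the paper.* Section 2 defines the theory and compares its two-point function with a Gaussian covariance. Section 3 contains the information-theoretic tools. In Section 4 we treat the free field, prove the upper and lower bounds, and deduce the main Theorems. Appendices A and B contain two technical proofs.

*Notation and conventions.* For operators, $K\le K'$ is the order of quadratic forms and $K\preceq K'$ is the pointwise order of kernels. Functions act as multiplication operators, except that $K+C$ denotes the kernel $K(x,y)+C$. A translation invariant kernel is identified with the function $K(x)=K(x,0)$, with norms $\|K\|_p$ and Fourier transform $\hat K$. A *potential* is a non-negative function. Constants $c,C$ may depend on $m$, $R$ and the theory $\nu$ with its approximating sequence. They do not depend on the lattice, the regions, the potentials, or the parameter $M$ introduced below.

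## 2 Functional Integrals

### 2.1 Interacting Scalar Field Theories

Let $\Lambda=a\mathbb Z^3/L\mathbb Z^3$, with $a\le1\le L$ and $L/a$ even. Integrals over $\Lambda$ mean $a^3\sum_x$, and kernels refer to this measure. The symbol $\hat p^2$ of the lattice operator $-\Delta$ is comparable to $|p|^2$. For a potential $V$ we put $G_V=(-\Delta+m^2+V)^{-1}$ and $G=G_0$, and we use the same notation in the continuum. Standard heat kernel bounds give, for constants $t>0$,

$$
G(x)\le\frac{C\mathrm e^{-c|x|}}{|x|+a},\qquad G_t(x)\le\frac{C}{t\,(|x|+a)^3}. \tag{2}
$$

For $\lambda>0$ and $\sigma\in\mathbb R$, the lattice theory is

$$
\mathrm d\nu_\Lambda\propto\exp\Big[-\int_\Lambda\Big(\tfrac12\varphi(-\Delta+m_0^2)\varphi+\tfrac\lambda4\varphi^4\Big)\Big]\prod_x\mathrm d\varphi_x,\qquad m_0^2=\sigma-3\lambda G(0)+6\lambda^2\|G\|_3^3. \tag{3}
$$

**Definition 1.** A *$\varphi^4_3$ theory* is a probability measure $\nu$ on distributions on $\mathbb R^3$ which is a limit of measures (3). That is, along a sequence with $a\to0$, $L\to\infty$, $\lambda$ fixed and $\sigma$ bounded, the law of $\varphi(f)=\int_\Lambda f\varphi$ converges to its law under $\nu$ for every $f\in C_0^\infty(\mathbb R^3)$.

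For the existence and non-Gaussianity of such limits, see [10, 19]. All limits in $\Lambda$ below are taken along this sequence, and $L$ is assumed large compared to $R$.

For a potential $V$ and a real function $h$, let $\nu_{V,h}\propto\exp[-\frac12\int V\varphi^2+\int h\varphi]\,\nu_\Lambda$. We denote its covariance by $\Sigma_{V,h}$, and write $S_V=\Sigma_{V,0}$, $S=S_0$ and $\langle\cdot\rangle_V$ for expectation under $\nu_{V,0}$. We use the following known properties.

- **(P1)** Each $\nu_{V,h}$ satisfies the FKG inequality. The kernel $S_V$ decreases pointwise in $V$ (Griffiths). For $f\ge0$, $\langle\varphi(f)^4\rangle_0\le3\langle\varphi(f)^2\rangle_0^2$ (Lebowitz). See [20].
- **(P2)** For all $h$, $0\preceq\Sigma_{V,h}\preceq S_V$. See [8, Cor. 1.3 and Rem. 1.5] and [7, Sec. 2].
- **(P3)** $\langle\varphi_x^3\varphi_y\rangle_V\ge3S_V(x,x)S_V(x,y)-6\lambda\int S_V(x,z)^3S_V(z,y)\,\mathrm dz$. See [9].
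- **(P4)** For $p\ne0$, $\hat S(p)\le1/\hat p^2$. See [21].
- **(P5)** There are $t_0,C$, independent of $\Lambda$, such that $\|S_t-G_t\|_1+\|S_t-G_t\|_\infty\le C$ for all constants $t\ge t_0$. See [7, Sec. 4], which extends [10].

We first derive a resolvent inequality of Simon–Lieb type, cf. [22]. Let $\varphi$ have law $\nu_{V,0}$, let $\xi$ be an independent white noise, and put $h=U\varphi+\sqrt U\xi$ for a potential $U$. By Bayes' formula, the law of $\varphi$ given $h$ is $\nu_{V+U,h}$.

**Lemma 1.** *For all potentials $U,V$,*

$$
S_V-\mathbb E\,\Sigma_{V+U,h}\preceq S_{V+U}\,U\,S_V, \tag{4}
$$

*and consequently*

$$
S_V\preceq S_{V+U}+S_{V+U}\,(U+USU)\,S_{V+U}. \tag{5}
$$

*Proof.* Let $\bar\varphi_h$ be the mean of $\nu_{V+U,h}$. The left-hand side of (4) has kernel $\mathbb E[\bar\varphi_h(x)\varphi_y]$. By (P2), the function $(S_{V+U}h)(x)-\bar\varphi_h(x)$ is increasing in $h$, and hence in $\varphi$ for fixed $\xi$. Since $\mathbb E\varphi_y=0$, the FKG inequality gives

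$$
\mathbb E[\bar\varphi_h(x)\varphi_y]\le\mathbb E[(S_{V+U}h)(x)\varphi_y]=(S_{V+U}US_V)(x,y).
$$

This is (4). With (P2) it yields $S_V\preceq S_{V+U}+S_{V+U}US_V$. Inserting the transpose of this inequality into its right-hand side and using $S_V\preceq S$ gives (5). ∎

*Remark 1.* We need (P3) for non-constant $V$, so we recall why its proof covers that case. The random walk representation [9] gives positive measures $W_{yx}$ on local times $\tau$, of total mass $S_V(y,x)$, such that

$$
\langle\varphi_x^3\varphi_y\rangle_V=3\int S_{V+2\lambda\tau}(x,x)\,\mathrm dW_{yx},\qquad \int\tau_z\,\mathrm dW_{yx}=\int S_{V+2\lambda\tau}(z,x)\,\mathrm dW_{yz}.
$$

The last integral is at most $S_V(y,z)S_V(z,x)$. By (4), (P1) and (P2), we have $S_{V+2\lambda\tau}(x,x)\ge S_V(x,x)-2\lambda\int\tau_zS_V(x,z)^2\mathrm dz$. Together these give (P3).

### 2.2 Covariance Operators

Let $M\ge M_0$. Here $M_0\ge1$ is a large constant with $2M_0^2\ge t_0$, which will be increased finitely many times. Put $\bar S=S_{2M^2}$. By (P5) and $G(0)-G_{2M^2}(0)\le CM$,

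$$
\bar S(0)\ge G(0)-CM,\qquad \bar S(x)^3\le G(x)^3+F(x)\quad\text{with }F\ge0,\ \|F\|_1\le C. \tag{6}
$$

The second bound follows by expanding $(G+|\bar S-G_{2M^2}|)^3$ and using $\|G\|_1+\|G\|_2\le C$.

Our reference covariance contains the renormalized sunset diagram. We define

$$
(\mathcal Lu)(x)=6\lambda^2\int\bar S(x-z)^3\big(u(x)-u(z)\big)\mathrm dz,\qquad \Gamma_U=(-\Delta+\mathcal L+m^2+M^2+U)^{-1}, \tag{7}
$$

and $\Gamma=\Gamma_0$. Since $\Delta-\mathcal L$ generates a symmetric Markov chain, the kernel $\Gamma_U$ is non-negative and decreasing in $U$. It also satisfies $\int\Gamma_U(x,y)U(y)\,\mathrm dy\le1$.

A potential suppresses fluctuations, and thereby spoils the cancellation between the tadpole diagram and its counterterm. We measure this effect by

$$
\mathcal T_U(x)=(\Gamma-\Gamma_U)(x,x)=(\Gamma_UU\Gamma)(x,x). \tag{8}
$$

Let $P$ be the orthogonal projection onto $\Gamma^{1/2}L^2(\Omega\cap\Lambda)$. The following Gaussian estimates are proved in Appendix A.

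**Lemma 2.** *For all potentials $U,U'$ the following hold.*

1. *$0\le\hat{\mathcal L}(p)\le C(1+|p|^{1/4})$, $\|\Gamma\|_2^2\le C/M$ and $\Gamma\preceq G+C$.*
2. *$\mathcal T_{U+U'}\le\mathcal T_U+\mathcal T_{U'}$. The derivative of $U\mapsto\mathcal T_U$ has a non-negative kernel and norm at most $C/M$ on $L^\infty$.*
3. *There is a constant $C_1$ such that $\mathcal T_U(x)\le C_1\big(r\sup_{|y-x|\le r}U(y)+r^{-1}\big)$ for $0<r\le1$.*
4. *As quadratic forms, $\mathcal T_U\le(C/M)\,\Gamma_U^{-1}$.*
5. *$\operatorname{Tr}(PK)\le CK(0)$ for every translation invariant operator $K\ge0$.*

The next Proposition is the key estimate for the upper bound. It applies to potentials which dominate their own tadpole.

**Proposition 3.** *If $6\lambda\mathcal T_U\le U$ and $V\ge U+6\lambda\mathcal T_U$, then $S_{2M^2+V}\preceq\Gamma_U$. In particular, $\bar S\preceq\Gamma$.*

*Proof.* First let $V$ be any potential. Put $u=S_{2M^2+V}(\cdot,y)\ge0$ and

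$$
W_V(x)=3\lambda\,(\bar S-S_{2M^2+V})(x,x).
$$

Integration by parts gives the Schwinger–Dyson equation

$$
(-\Delta+m_0^2+2M^2+V)u(x)+\lambda\langle\varphi_x^3\varphi_y\rangle_{2M^2+V}=\delta_y(x).
$$

We insert (P3) and bound the cubed kernel by $\bar S(x-z)^3$. This yields

$$
(-\Delta+\mathcal L+\widetilde M^2+V-W_V)\,u\le\delta_y,\qquad \widetilde M^2=2M^2+m_0^2+3\lambda\bar S(0)-6\lambda^2\|\bar S\|_3^3.
$$

By (3) and (6), $\widetilde M^2\ge2M^2-CM\ge m^2+M^2$. Since $\Gamma_U\succeq0$, we conclude that for any potentials $U,V$,

$$
W_V\le V-U\quad\Longrightarrow\quad S_{2M^2+V}\preceq\Gamma_U. \tag{9}
$$

Now let $U$ be as in the statement. By (P1) we may assume $V=U+6\lambda\mathcal T_U$. For constant $t\ge0$ we then have $V+2t\le2(U+t)$. Consider the inequality

$$
W_{V+2t}\le6\lambda\mathcal T_U+t. \tag{$*$}
$$

It holds for large $t$, because $W\le3\lambda\bar S(0)$. If it holds for some $t$, then (9) gives $S_{2M^2+V+2t}\preceq\Gamma_{U+t}$. Also $\bar S\preceq\Gamma$, by (9) with zero potentials. Using (4), (P2) and Lemma 2(2), we get

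$$
W_{V+2t}(x)\le3\lambda\big(\Gamma_{U+t}(V+2t)\Gamma\big)(x,x)\le6\lambda\mathcal T_{U+t}(x)\le6\lambda\mathcal T_U(x)+t/2.
$$

Thus $(*)$ is strict whenever it holds with $t>0$. As $\Lambda$ is finite and both sides are continuous in $t$, it holds for all $t\ge0$. The case $t=0$ and (9) prove the claim. ∎

At long distances we need only a crude bound, which holds in every phase.

**Lemma 4.** *We have $(GSG)(0)\le C$ and $S\preceq G+C$.*

*Proof.* Fix a test function $\psi\ge0$ equal to one on $\mathbb B_4$. The variables $\varphi(\psi)$ converge in law. By the Lebowitz and Paley–Zygmund inequalities, $\varphi(\psi)^2$ exceeds half its mean with probability at least $1/12$. Hence $\langle\varphi(\psi)^2\rangle_0\le C$.

Since $S\succeq0$, the integral of $S$ over the unit cube centred at a lattice point $y$ is at most $C\langle\varphi(\psi)\varphi(\psi(\cdot-y))\rangle_0\le C$. By (2), the operator $G^2$ has kernel at most $C\mathrm e^{-c|x|}$, and the first claim follows.

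For the second, take $M=M_0$. By (5) and Proposition 3,

$$
S\preceq\bar S+2M_0^2\,\Gamma^2+4M_0^4\,\Gamma S\Gamma.
$$

Here $\bar S\preceq G+C$ by (P5). Since $\hat\Gamma\le\hat G$, the kernels $\Gamma^2$ and $\Gamma S\Gamma$ are bounded by $\|G\|_2^2$ and $(GSG)(0)$, respectively. ∎

For the lower bound we couple the theory to the free field. We equip $H^{-1}(\mathbb R^3)$ with $\langle f,g\rangle_{-1}=\langle f,Gg\rangle$, and $H^1$ with the dual norm $\|\cdot\|_{+1}$. We write $\widetilde H^{-1}(A)$ for the closure of $C_0^\infty(A)$ in $H^{-1}$. The following is proved in Appendix B.

**Proposition 5.** *Let $0<\alpha<1$. There are random variables $\varphi(f),X(f)$ on one probability space, linear and $L^2$-continuous in $f\in\widetilde H^{-1}(\Omega)$, which on test functions are distributed according to $\nu$ and $\mu$, respectively. Their difference $Z=\varphi-X$ satisfies*

$$
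\mathbb E\,Z(f)^2\le C_\alpha\|f\|_{-1}^{2\alpha}\qquad\text{for all }f\in L^2(\Omega)\text{ with }f\ge0,\ \textstyle\int f\le1. \tag{10}
$$

## 3 Information Theory and Relative Entropy

### 3.1 Stability of the Mutual Information

For disjoint open sets $A,B$, the mutual information is

$$
I_\nu(A:B)=D_{\mathrm{KL}}(\nu_{A\cup B}\,\|\,\nu_A\otimes\nu_B),
$$

where the subscripts denote marginals. It is the supremum of the mutual informations between $(\varphi(f_i))_i$ and $(\varphi(g_j))_j$ over finite families $f_i\in C_0^\infty(A)$, $g_j\in C_0^\infty(B)$ [23]. We freely use the data processing inequality, and the joint convexity and weak lower semicontinuity of relative entropy.

**Theorem 6.** *Let $\mu$ be a non-degenerate centred Gaussian measure on $\mathbb R^k\times\mathbb R^l$, and let $\nu$ be any probability measure with $D=D_{\mathrm{KL}}(\nu\|\mu)<\infty$. The mutual informations between the two factors satisfy*

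$$
\sqrt{I_\nu}\le\sqrt{I_\mu}+3\sqrt D,\qquad \sqrt{I_\mu}\le\sqrt{I_\nu}+3\sqrt D. \tag{11}
$$

*The same holds for $I_\nu(A:B)$ and $I_\mu(A:B)$ if $\mu$ is the free field on $\mathbb R^d$ and $D=D_{\mathrm{KL}}(\nu_O\|\mu_O)$ for an open set $O\supset A\cup B$.*

*Proof.* Let $\iota=\log[\mathrm d\mu/\mathrm d(\mu_1\otimes\mu_2)]$. In canonical coordinates, $\mu$ consists of independent pairs of standard Gaussians with correlations $\gamma_n$, and $I_\mu=-\frac12\sum\log(1-\gamma_n^2)$. Let $x_n,y_n$ be the normalized sum and difference of the $n$-th pair. These are independent standard Gaussians, and one has the classical representation (cf. [23])

$$
\iota=I_\mu+\tfrac12\sum_n\gamma_n(x_n^2-y_n^2).
$$

For $|t|\le1$, convexity of $-\log(1-x)$ gives

$$
\log\mathbb E_\mu\mathrm e^{t(\iota-I_\mu)}=-\tfrac12\sum_n\log(1-t^2\gamma_n^2)\le t^2I_\mu.
$$

By the entropy inequality, $\iota$ is $\nu$-integrable and $|\mathbb E_\nu\iota-I_\mu|\le tI_\mu+D/t$ for $0<t\le1$. The infimum of the right-hand side is at most $2\sqrt{DI_\mu}+D$. Moreover,

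$$
I_\nu=\mathbb E_\nu\iota+D-D_{\mathrm{KL}}(\nu_1\|\mu_1)-D_{\mathrm{KL}}(\nu_2\|\mu_2),
$$

and both marginal entropies lie in $[0,D]$. Hence $|I_\nu-I_\mu|\le2\sqrt{DI_\mu}+2D$, which implies (11). For fields, apply this to linearly independent finite families of test functions and take suprema. ∎

### 3.2 Noisy Observations

We approximate the restriction of a field to a region by an observation $Y_U=\sqrt U\varphi+\xi$, where $U$ is a potential and $\xi$ is white noise. Let $I[U:V]$ be the mutual information between $Y_U$ and $Y_V$, taken with independent noises. It is increasing in both potentials. A subscript indicates the law of $\varphi$, or its covariance if it is Gaussian.

On the lattice, let $\mathcal F(U)$ be the mutual information between $\varphi$ and $Y_U$. The two observations are independent given $\varphi$, and $\sqrt UY_U+\sqrt VY_V$ is a sufficient statistic. Therefore

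$$
I[U:V]=\mathcal F(U)+\mathcal F(V)-\mathcal F(U+V).
$$

The Hessian of $\mathcal F$ has kernel $-\frac12\mathbb E[\Sigma(x,y)^2]$, where $\Sigma$ is the conditional covariance of $\varphi$ given the observation [11, 12]. Let $U_s,V_t$ be increasing $C^1$ paths of potentials with $U_0=V_0=0$. Integrating the Hessian gives

$$
I[U_1:V_1]=\frac12\int_0^1\!\!\int_0^1\mathrm ds\,\mathrm dt\iint\dot U_s(x)\,\mathbb E\big[\Sigma_{U_s+V_t,h}(x,y)^2\big]\,\dot V_t(y)\,\mathrm dx\,\mathrm dy. \tag{12}
$$

For a Gaussian field with covariance $K$, the conditional covariance is $(K^{-1}+U)^{-1}$ and $\mathcal F(U)=\frac12\log\det(1+KU)$. It follows that

$$
I_K[U:V]=-\tfrac12\log\det(1-\Theta_U\Theta_V),\qquad \Theta_U=1-(1+K^{1/2}UK^{1/2})^{-1}. \tag{13}
$$

The determinant equals $\det(1-\Theta_V^{1/2}\Theta_U\Theta_V^{1/2})$. Hence (13) is increasing and convex in each of the two operators separately.

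**Lemma 7.** *Let $A,B$ be disjoint and open, and let $v,v'$ range over continuous potentials with compact support in $A$ and $B$, respectively. Then*

$$
I_\nu(A:B)\le\sup_{v,v'}\,\liminf_\Lambda I_{\nu_\Lambda}[v:v'],\qquad I_\mu(A:B)=\sup_{v,v'}I_\mu[v:v'],
$$

*and the lattice quantity $I_G[v:v']$ converges to $I_\mu[v:v']$.*

*Proof.* Given finitely many test functions, choose $v,v'$ equal to a constant $s$ on their supports. The observations then determine the variables $\varphi(f)+s^{-1/2}\xi(f)$. Lower semicontinuity, first in $\Lambda$ and then as $s\to\infty$, gives the first claim. The same argument and data processing give the second.

Put $K_v=\sqrt vG\sqrt v$. On the lattice,

$$
I_G[v:v']=\frac12\log\frac{\det_2(1+K_v)\det_2(1+K_{v'})}{\det_2(1+K_{v+v'})},
$$

because the traces in the regularized determinants cancel. In the continuum these operators are Hilbert–Schmidt, and the formula follows by finite-rank approximation. By (2) and dominated convergence, the lattice kernels, extended to be piecewise constant, converge in $L^2$. The last claim follows since $\det_2$ is continuous in the Hilbert–Schmidt norm. ∎

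## 4 Mutual Information in Statistical Field Theory

Unless stated otherwise, $A,B\subset\mathbb B_R$ are non-empty, open and at a positive distance. The function $\chi=d_A/\rho$ equals $0$ on $A$ and $1$ on $B$, and it satisfies $|\nabla\chi|\le1/\rho$. The sets $\{\chi\le\frac13\}$ and $\{\chi\ge\frac23\}$ lie in $\Omega$. We use the enlarged regions

$$
A'=\{\chi<\tfrac14\},\qquad B'=\{\chi>\tfrac34\}.
$$

### 4.1 The Free Field

Let $P_A$ be the orthogonal projection of $H^{-1}$ onto $\widetilde H^{-1}(A)$. If $\gamma_1\ge\gamma_2\ge\dots$ are the non-zero singular values of $P_AP_B$, then [24]

$$
I_\mu(A:B)=-\tfrac12\sum_n\log(1-\gamma_n^2). \tag{14}
$$

The corresponding singular vectors form orthonormal systems $f_n\in\widetilde H^{-1}(A)$ and $g_n\in\widetilde H^{-1}(B)$, with $\langle f_n,g_k\rangle_{-1}=\gamma_n\delta_{nk}$.

For $\frac14\le s<s'\le\frac13$, let $\eta$ be a smooth function of $\chi$ which is $0$ near $\{\chi\le s\}$ and $1$ near $\{\chi\ge s'\}$. Define $J:H^{-1}\to L^2$ by $Jf=|\nabla\eta|\,Gf$. Since $|\nabla\eta|\le C\mathbf 1_\Omega/\rho$, Cwikel's estimate [25] bounds its singular values by

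$$
s_n(J)\le C\|\nabla\eta\|_3\,n^{-1/3}\le C(N/n)^{1/3}. \tag{15}
$$

Let $f$ be supported in $\{\chi\le s\}$, let $g\in\widetilde H^{-1}(B')$, and put $u=Gf$. Then $f^\eta=G^{-1}(\eta u)$ is supported in $\{\chi\le s'\}$, and

$$
\langle f^\eta,g\rangle_{-1}=\langle f,g\rangle_{-1},\qquad \|f^\eta\|_{-1}^2=\|\eta u\|_{+1}^2=f(\eta^2u)+\int|\nabla\eta|^2u^2=\|Jf\|_2^2. \tag{16}
$$

This and the same computation with $1-\eta$ give

$$
\|P_{B'}f\|_{-1}\le\|Jf\|_2,\qquad\|P_{A'}g\|_{-1}\le\|Jg\|_2. \tag{17}
$$

**Lemma 8.** *For either of the pairs $(A,B)$ and $(A',B')$, and for every $\alpha>0$,*

$$
\sum_n\frac{\gamma_n^\alpha}{1-\gamma_n^2}\le C_\alpha N(A,B).
$$

*In particular, $I_\mu(A:B)\le I_\mu(A':B')\le CN$.*

*Proof.* Divide $[\frac14,\frac13]$ into $k$ equal intervals and apply the corresponding maps $f\mapsto f^\eta$ in succession. By (16), this does not change $P_{B'}f$, and each map has singular values bounded by (15). The product inequality for singular values gives $\gamma_n\le C_k(N/n)^{k/3}$.

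Next we bound $\gamma_n$ away from one. By the min-max principle, there is a unit vector $f=\sum_{j\le n}c_jf_j$ with $\|Jf\|_2\le s_n(J)$. Put $g=\sum_{j\le n}c_jg_j$, so that $\|f-g\|_{-1}^2\le2(1-\gamma_n)$. With $u=Gf$, (16) gives

$$
1=(f-g)\big((1-\eta)u\big)\le\sqrt{2(1-\gamma_n)}\,\big(1+s_n(J)\big).
$$

Hence $(1-\gamma_n^2)^{-1}\le C(1+(N/n)^{2/3})$. The terms with $n\le N$ therefore sum to at most $CN$. So do the others, by the first bound with $k\ge6/\alpha$. The last claim follows from (14), taking $\alpha=2$. ∎

We now compute the leading term for the free field, in dimension $d\in\{2,3\}$. The continuum statements in Lemma 7 and its proof hold in both dimensions. Differentiating the determinants there gives (12) for the paths $sv,tv'$, with $\Sigma=G_{sv+tv'}$.

By the Feynman–Kac formula, the two propagators in (12) join into a Brownian loop. After averaging over the base point of the loop, the integrals over $s,t$ produce the factor $(1-\mathrm e^{-\oint v})(1-\mathrm e^{-\oint v'})$. Letting $v,v'$ increase to infinity on the open sets $A,B$, we obtain the loop representation (cf. [15, 16])

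$$
I_\mu(A:B)=\frac12\int_0^\infty\frac{\mathrm e^{-m^2t}\,\mathrm dt}{t\,(4\pi t)^{d/2}}\int_{\mathbb R^d}\mathbb P\big(x+\sqrt t\,\omega\text{ meets }A\text{ and }B\big)\,\mathrm d^dx. \tag{18}
$$

Here $\omega$ is a Brownian bridge from $0$ to $0$, of unit duration and with generator $\Delta$.

**Proposition 9.** *Let $d\in\{2,3\}$. Let $A$ be open with $C^2$-boundary and $\overline A\subset\mathbb B_R$, and let $B_\varepsilon=\{x\in\mathbb B_R:d_A(x)>\varepsilon\}$. Then*

$$
\lim_{\varepsilon\to0}\varepsilon^{d-1}I_\mu(A:B_\varepsilon)=\kappa_d|\partial A|,\qquad\kappa_2=\frac\pi{24},\quad\kappa_3=\frac{\zeta(3)}{16\pi}.
$$

*Proof.* Substitute $t=\varepsilon^2\tau$ in (18). For fixed $\tau$ and $\omega$, let $\mathcal V_\varepsilon$ be the volume of the set of $x$ for which the loop meets both regions. Use normal coordinates $x=y+\varepsilon z\,n_y$ with $y\in\partial A$. The signed distance from $\partial A$ along the loop is $\varepsilon(z+\sqrt\tau\,n_y\cdot\omega)+O(\varepsilon^2)$. Hence

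$$
\mathcal V_\varepsilon/\varepsilon\to\int_{\partial A}(\sqrt\tau\,w_y-1)_+\,\mathrm dS(y),
$$

where $w_y$ is the length of the range of $n_y\cdot\omega$.

The volume vanishes unless $2\sqrt\tau\|\omega\|_\infty>1$. It is at most $Cr(1+r)^{d-1}$ with $r=\varepsilon\sqrt\tau\|\omega\|_\infty$, so

$$
\mathrm e^{-m^2\varepsilon^2\tau}\,\mathcal V_\varepsilon/\varepsilon\le C\sqrt\tau\,(1+\|\omega\|_\infty)^d.
$$

Dominated convergence therefore applies. The law of $w=w_y$ does not depend on $y$, and we obtain

$$
\kappa_d=\frac1{2(4\pi)^{d/2}}\,\mathbb E\int_0^\infty\frac{(\sqrt\tau\,w-1)_+}{\tau^{1+d/2}}\,\mathrm d\tau=\frac{\mathbb E\,w^d}{d(d-1)(4\pi)^{d/2}}.
$$

In our normalization, the known moments of the range of the bridge [26] are $\mathbb Ew^2=\pi^2/3$ and $\mathbb Ew^3=3\sqrt\pi\,\zeta(3)$. ∎

### 4.2 The Upper Bound

Fix continuous potentials $v^A,v^B$ with compact support in $A,B$. They need not dominate their tadpoles, so Proposition 3 does not apply to them. We therefore observe the field slightly outside the regions as well, and then show that this adds little information.

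Let $\theta=M^{-1/2}$, $A''=\{\chi\le\frac15\}$ and $B''=\{\chi\ge\frac45\}$. For $s\in[0,1]$ define the lattice potential $U_s^A$ by

$$
U_s^A=s\,v^A+\frac{6\lambda}\theta\,\mathbf 1_{A''}\,\mathcal T_{U_s^A}, \tag{19}
$$

and define $U_t^B$ in the same way. By Lemma 2(2), the right-hand side is a contraction on potentials, with constant $CM^{-1/2}\le\frac12$ in the supremum norm. So the solution exists and is unique, $U_0^A=0$, and $\|U_1^A\|_\infty\le2\|v^A\|_\infty$. By the implicit function theorem it is $C^1$ in $s$. Its derivative is a Neumann series with non-negative terms, so it is increasing in $s$.

Write $V_{s,t}=(1+\theta)(U_s^A+U_t^B)$ and $\Gamma_{s,t}=\Gamma_{U_s^A+U_t^B}$.

**Lemma 10.** *There is a constant $C_2$ such that $S_{V_{s,t}+b}\preceq\Gamma_{s,t}$, where $b=b_0+b_1$ with $b_0=C_2M^2$ and $b_1=C_2\mathbf 1_\Omega/\rho$.*

*Proof.* Distances are taken on the torus; $d_A$ and $d_B$ keep their Euclidean values on $\Omega$. We first show that

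$$
\mathcal T_{U_s^A}\le4C_1(M+1/d_A). \tag{20}
$$

Solve (19) by iteration from zero, and suppose one iterate satisfies (20). Let $d_A(x)>0$ and $r=\frac12(M+1/d_A(x))^{-1}$. Within distance $r$ of $x$ we have $v^A=0$ and $d_A\ge d_A(x)/2$. The next iterate is therefore at most $24\lambda C_1/(\theta r)$ there. By Lemma 2(3), its tadpole at $x$ is at most

$$
24\lambda C_1^2M^{1/2}+2C_1(M+1/d_A(x)).
$$

For large $M_0$ this reproduces (20), which thus holds for the fixed point.

Now put $U^0=270\lambda C_1(M+1/\rho)$. As $\rho$ is 2-Lipschitz, Lemma 2(3) with $r=\frac14(M+1/\rho(x))^{-1}$ gives $\mathcal T_{U^0}\le5C_1(M+1/\rho)$ for large $M_0$.

On $A''$, (19) gives $6\lambda\mathcal T_{U_s^A}\le\theta U_s^A$. Off $A''$ we have $d_A\ge\rho/5$, so (20) gives $\mathcal T_{U_s^A}\le20C_1(M+1/\rho)$. The same holds for $B$. By subadditivity, the potential $U=U_s^A+U_t^B+U^0$ satisfies

$$
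6\lambda\mathcal T_U\le\theta(U_s^A+U_t^B)+U^0\le U.
$$

Proposition 3 now gives $S_{2M^2+V_{s,t}+2U^0}\preceq\Gamma_U\preceq\Gamma_{s,t}$. Since $\rho\ge4R$ off $\Omega$, we have $2M^2+2U^0\le b$ for large $C_2$, and (P1) finishes the proof. ∎

**Lemma 11.** *We have $\limsup_\Lambda I_\Gamma[U_1^A:U_1^B]\le I_\mu(A:B)+C\sqrt N+C\theta N$.*

*Proof.* Write $U_1^A=v+w$ with $v=v^A$. By (19) and Lemma 2(4), $w\le C\theta(\Gamma_v^{-1}+w)$. Hence, for large $M_0$,

$$
0\le k:=\Gamma_v^{1/2}w\,\Gamma_v^{1/2}\le\delta,\qquad\delta=2C\theta\le\tfrac12.
$$

On $[0,\delta]$ we have $x/(1+x)\le2\delta x/(\delta+x)$. Applied to $k$, this gives

$$
\Gamma_v-\Gamma_{v+w}\le2\delta\,(\Gamma_v-\Gamma_{v+w/\delta}).
$$

The potentials $v+w/\delta$ are bounded uniformly in $\Lambda$ and supported in the compact subset $A''$ of $A'$. So they lie below one continuous potential $\tilde v^A$ with compact support in $A'$. In the notation of (13), with $K=\Gamma$, we obtain

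$$
\Theta_{U_1^A}\le(1-2\delta)\,\Theta_{v^A}+2\delta\,\Theta_{\tilde v^A}.
$$

The same holds for $B$. Monotonicity and separate convexity of (13) yield

$$
I_\Gamma[U_1^A:U_1^B]\le I_\Gamma[v^A:v^B]+4\delta\,I_\Gamma[\tilde v^A:\tilde v^B]. \tag{21}
$$

It remains to replace $\Gamma$ by $G$. Consider the marginals on $\Omega\cap\Lambda$ of the Gaussian fields with covariances $G_{M^2}$ and $\Gamma$. The relative entropy of the first with respect to the second is $\frac12\sum_j(x_j-\log(1+x_j))$, where $x_j\ge0$ are the eigenvalues of $P\mathcal LG_{M^2}P$. By Lemma 2(1) and (5), it is at most

$$
\tfrac14\operatorname{Tr}\big(P(\mathcal LG_{M^2})^2\big)\le\frac C{L^3}\sum_p\frac{1+|p|^{1/2}}{(\hat p^2+M^2)^2}\le C.
$$

Theorem 6, applied to the observations, gives $\sqrt{I_\Gamma}\le\sqrt{I_{G_{M^2}}}+C$ for both pairs on the right of (21). Also $I_{G_{M^2}}\le I_G$ by (12). Lemmas 7 and 8 now give the claim. ∎

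**Proposition 12.** *We have $I_\nu(A:B)\le I_\mu(A:B)+CN^{9/10}$.*

*Proof.* Let $\widetilde G=G+C$ be the kernel from Lemma 4. It defines a positive, translation invariant operator. By (5) and Lemma 10,

$$
S_{V_{s,t}}\preceq\Gamma_{s,t}+\Gamma_{s,0}\,E\,\Gamma_{0,t},\qquad E=b+b\,\widetilde G\,b.
$$

For a family of kernels $K_{s,t}$ define the seminorm

$$
|\!|\!|K|\!|\!|^2=\frac12\int_0^1\!\!\int_0^1\mathrm ds\,\mathrm dt\iint\dot U_s^A(x)\,K_{s,t}(x,y)^2\,\dot U_t^B(y)\,\mathrm dx\,\mathrm dy.
$$

Apply (12) to the paths $(1+\theta)U_s^A$ and $(1+\theta)U_t^B$. With (P2), this gives

$$
\sqrt{I_{\nu_\Lambda}[v^A:v^B]}\le(1+\theta)\big(|\!|\!|\Gamma_{s,t}|\!|\!|+|\!|\!|\Gamma_{s,0}E\Gamma_{0,t}|\!|\!|\big). \tag{22}
$$

By (12) again, $|\!|\!|\Gamma_{s,t}|\!|\!|^2=I_\Gamma[U_1^A:U_1^B]$. For the second term, note that

$$
\int_0^1\Gamma_{s,0}\,\dot U_s^A\,\Gamma_{s,0}\,\mathrm ds=\Gamma-\Gamma_{1,0}=\Gamma^{1/2}\Theta_{U_1^A}\Gamma^{1/2}\le\Gamma^{1/2}P\,\Gamma^{1/2},
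$$

and likewise for $B$. Thus the second term is at most $\|P\Gamma^{1/2}E\Gamma^{1/2}P\|_{\mathrm{HS}}$.

We have $0\le E\le b_0+b_1+2b_0^2\widetilde G+2b_1\widetilde Gb_1$, and the Hilbert–Schmidt norm is monotone on positive operators. Using Lemma 2(1), Lemma 2(5) and $\Gamma\le M^{-2}$, we bound the four contributions as follows:

$$
\begin{aligned}
b_0\|P\Gamma P\|_{\mathrm{HS}}&\le CM^2\|\Gamma\|_2\le CM^2,\\
\|\Gamma^{1/2}b_1\Gamma^{1/2}\|_{\mathrm{HS}}&\le\|\Gamma\|_2\|b_1\|_2\le C\|b_1\|_3,\\
b_0^2\|P\Gamma\widetilde GP\|_{\mathrm{HS}}&\le CM^2\big[(\operatorname{Tr}PG^2)^{1/2}+\operatorname{Tr}P(\widetilde G-G)\big]\le CM^2,\\
\|\Gamma^{1/2}b_1\widetilde Gb_1\Gamma^{1/2}\|_{\mathrm{HS}}&\le\frac C{M^2}\Big(\iint\frac{b_1(x)^2b_1(y)^2}{(|x-y|+a)^2}\,\mathrm dx\,\mathrm dy\Big)^{1/2}\le\frac{C\|b_1\|_3^2}{M^2}.
\end{aligned}
$$

The last step is the Hardy–Littlewood–Sobolev inequality, applied to piecewise constant functions.

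Since $\|b_1\|_3^3\to C_2^3N$, Lemma 11 and (22) bound the upper limit in $\Lambda$ independently of $v^A,v^B$. By Lemma 7,

$$
\sqrt{I_\nu(A:B)}\le(1+\theta)\Big[\big(I_\mu(A:B)+C\sqrt N+C\theta N\big)^{1/2}+C\big(M^2+N^{1/3}+N^{2/3}M^{-2}\big)\Big].
$$

Choose $M=M_0(1+N)^{1/5}$. Then $\theta\le N^{-1/10}$, and the last bracket is at most $CN^{2/5}$. Squaring and using $I_\mu(A:B)\le CN$ proves the claim. ∎

### 4.3 The Lower Bound

Theorem 6 cannot be applied to the fields themselves. We apply it to noisy versions of the canonical variables in (14).

**Proposition 13.** *We have $I_\nu(A:B)\ge I_\mu(A:B)-CN^{9/10}$.*

*Proof.* Take the coupling of Proposition 5 with $\alpha=1/40$. We first show that

$$
\sum_n\gamma_n^2\,\mathbb E\big[Z(f_n)^2+Z(g_n)^2\big]\le CN^{27/40}. \tag{23}
$$

Let $Q$ be the bounded positive operator on $\widetilde H^{-1}(A)$ with $\langle f,Qf\rangle_{-1}=\mathbb EZ(f)^2$. For $x\notin\overline A$, let $\pi_x\in\widetilde H^{-1}(A)$ represent the bounded functional $f\mapsto(Gf)(x)$. By (17),

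$$
\sum_n\gamma_n^2\,\mathbb EZ(f_n)^2=\|P_BQ^{1/2}\|_{\mathrm{HS}}^2\le\|JQ^{1/2}\|_{\mathrm{HS}}^2=\int|\nabla\eta(x)|^2\,\mathbb EZ(\pi_x)^2\,\mathrm d^3x.
$$

To estimate $Z(\pi_x)$, put $\pi_x^s=s\mathbf 1_AG_{s\mathbf 1_A}(\cdot,x)$. This is a non-negative function in $L^2(A)$ with integral at most one. The resolvent identity gives

$$
(s^{-1}+G)\,\pi_x^s=G(\cdot,x)\quad\text{on }A.
$$

Testing with $\pi_x^s$ shows that $\|\pi_x^s\|_{-1}^2\le\sup_AG(\cdot,x)\le C/d_A(x)$. The same equation says that $\pi_x^s$ minimizes $\|f-\pi_x\|_{-1}^2+s^{-1}\|f\|_2^2$ over $L^2(A)$. As $L^2(A)$ is dense in $\widetilde H^{-1}(A)$, we get $\pi_x^s\to\pi_x$ in $H^{-1}$ as $s\to\infty$. Hence (10) gives $\mathbb EZ(\pi_x)^2\le Cd_A(x)^{-\alpha}$.

The argument for $B$ is the same. On the support of $\nabla\eta$, both $d_A$ and $d_B$ are at least $\rho/4$. So the left-hand side of (23) is at most $C\int_\Omega\rho^{-2-\alpha}$. By Hölder's inequality this is at most $CN^{(2+\alpha)/3}=CN^{27/40}$.

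Now let $K=N^{1/8}$, and let $\xi_n,\xi_n'$ be independent standard Gaussians. For $n\le n_0$ consider

$$
Y_n=\sqrt K\gamma_n\varphi(f_n)+\xi_n,\qquad Y_n'=\sqrt K\gamma_n\varphi(g_n)+\xi_n'.
$$

By data processing, the mutual information between $Y$ and $Y'$ is at most $I_\nu(A:B)$. Replacing $\varphi$ by $X$ gives a Gaussian vector with canonical correlations

$$
\tilde\gamma_n=\gamma_n\,\frac{K\gamma_n^2}{1+K\gamma_n^2}.
$$

Given $(\varphi,X)$, the two vectors are shifted standard Gaussians. By convexity and (23), their relative entropy is at most $CKN^{27/40}=CN^{4/5}$. Applying Theorem 6 and letting $n_0\to\infty$, we obtain

$$
\sqrt{I_\nu(A:B)}\ge\sqrt{\tilde I}-CN^{2/5},\qquad\tilde I=-\tfrac12\sum_n\log(1-\tilde\gamma_n^2).
$$

Finally, $\gamma_n^2-\tilde\gamma_n^2\le2\min(\gamma_n^2,1/K)\le2\gamma_n^{2/5}K^{-4/5}$. Lemma 8 therefore gives

$$
0\le I_\mu(A:B)-\tilde I\le K^{-4/5}\sum_n\frac{\gamma_n^{2/5}}{1-\gamma_n^2}\le CN^{9/10}.
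$$

Since $\tilde I\le CN$, the claim follows. ∎

### 4.4 Area Law and Touching Regions

Lemma 8 and Propositions 12 and 13 together give our main result.

**Theorem 14.** *Let $\nu$ be a $\varphi^4_3$ theory, let $\mu$ be the free field of mass $m>0$ on $\mathbb R^3$, and let $R>0$. There is a constant $C$ such that, for all non-empty open $A,B\subset\mathbb B_R$ at a positive distance,*

$$
I_\mu(A:B)\le CN(A,B),\qquad|I_\nu(A:B)-I_\mu(A:B)|\le CN(A,B)^{9/10}.
$$

*In particular, $I_\nu(A:B)$ is finite.*

*Remark 2.* If $\operatorname{dist}(A,B)\ge\varepsilon$, then $\rho\ge\max(\varepsilon,\operatorname{dist}(\cdot,\partial A))$. Suppose that for small $r$ the $r$-neighbourhood of $\partial A$ has volume $O(r^{3-s})$, with $2\le s\le3$. A dyadic decomposition then gives $N=O(\varepsilon^{-s})$, and hence $I_\nu(A:B)=O(\varepsilon^{-s})$. Lipschitz boundaries have $s=2$, and larger values of $s$ cover fractal boundaries.

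**Theorem 15.** *Let $A$ and $B_\varepsilon$ be as in Proposition 9. Suppose either that $d=3$ and $\nu$ is a $\varphi^4_3$ theory, or that $d\in\{2,3\}$ and $\nu$ has finite relative entropy with respect to $\mu$ on $\mathbb B_R$. Then*

$$
\lim_{\varepsilon\to0}\varepsilon^{d-1}I_\nu(A:B_\varepsilon)=\kappa_d|\partial A|.
$$

*Proof.* In the first case, Theorem 14 and Remark 2 give $I_\nu-I_\mu=O(\varepsilon^{-9/5})$. In the second, Theorem 6 gives $I_\nu-I_\mu=O(\varepsilon^{-(d-1)/2})$. Now apply Proposition 9. ∎

The second case includes every $P(\varphi)_2$ theory with $P$ bounded below and a spatial cut-off, since its density with respect to $\mu$ is square integrable [20, Ch. V].

We call an open set $A\subset\mathbb B_R$ *$q$-thick* if, for all $x\in\overline A$ and $0<r\le R$, the ball of radius $r$ around $x$ contains a ball of radius $qr$ lying in $A$. Every bounded Lipschitz region is $q$-thick for some $q>0$.

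**Theorem 16.** *Let $\nu$ be a $\varphi^4_3$ theory, and let $A,B\subset\mathbb B_R$ be non-empty, disjoint and $q$-thick. If $\operatorname{dist}(A,B)>0$, then*

$$
|I_\nu(A:B)-I_\mu(A:B)|\le C_q\,I_\mu(A:B)^{9/10}.
$$

*If $\operatorname{dist}(A,B)=0$, then $I_\nu(A:B)=+\infty$.*

*Proof.* Let $x\in\Omega$, so that $\rho(x)\le8R$. Each region contains a ball of radius $q\rho(x)/8$ within distance $2\rho(x)$ of $x$. For $\rho(x)^2\le t\le2\rho(x)^2$, the loop $x+\sqrt t\,\omega$ lies in these two balls at times $\frac13$ and $\frac23$ with probability at least $c_q$. By (18), $I_\mu(A:B)\ge c_qN$, and the first claim follows from Theorem 14.

Now suppose $x_0\in\overline A\cap\overline B$. For small $\delta$, let $A_\delta=\{x\in A:\operatorname{dist}(x,\partial A)>\delta\}$. Repeat the argument with $\max(\rho,16\delta/q)$ in place of $\rho$, and with concentric balls of half the radius. The ball in $A$ then lies in $A_\delta$, so

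$$
I_\mu(A_\delta:B)\ge c_q\int_\Omega\max(\rho,\delta)^{-3}\,\mathrm d^3x\ge c_qN(A_\delta,B).
$$

Since $\rho(x)\le2|x-x_0|$, the integral diverges as $\delta\to0$. By monotonicity and Theorem 14,

$$
I_\nu(A:B)\ge I_\mu(A_\delta:B)-C_q\,I_\mu(A_\delta:B)^{9/10}\longrightarrow+\infty.\qquad∎
$$

## 5 Conclusion

We have shown that the quartic interaction in three dimensions does not change the leading divergence of the mutual information between thick regions. This holds at every coupling and mass parameter. The finiteness result of [4] extends to the interacting theory for all separated bounded regions. Its example of touching rectangles extends to all touching Lipschitz regions, and the area law holds with an explicit coefficient.

Several questions remain open. We do not expect the exponent $9/10$ to be optimal, and we have not identified the first term which depends on $\lambda$. Our area law is asymptotic: for the interacting field we have not proved the exact identity $I(A:B)=I(\partial A:\partial B)$ considered in [4], which would require a Markov property for general surfaces. Finally, our use of correlation inequalities restricts Theorem 14 to one-component fields, whereas Theorem 6 has no such restriction.

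## Appendix A: Estimates for the Reference Covariance

We prove the five parts of Lemma 2.

(1) We have $\hat{\mathcal L}(p)=6\lambda^2\int\bar S(x)^3(1-\cos p\cdot x)\,\mathrm dx$. The first bound follows from (2), (6) and $1-\cos t\le2|t|^{1/4}$. The second follows from $\hat\Gamma\le(\hat p^2+M^2)^{-1}$ and Plancherel's identity. For the third, note that

$$
0\le\hat G_{M^2}-\hat\Gamma\le\hat{\mathcal L}\,\hat G_{M^2}^2. \tag{24}
$$

Summing over $p$ shows that $\|\Gamma-G_{M^2}\|_\infty\le C$.

(2) Subadditivity follows from the last expression in (8), since $\Gamma_{U+U'}$ lies pointwise below both $\Gamma_U$ and $\Gamma_{U'}$. The derivative has kernel $\Gamma_U(x,y)^2$, whose integral over $y$ is at most $\|\Gamma\|_2^2$.

(3) For $r\le a$, use $\mathcal T_U\le\Gamma(0)\le C/a$. For $r>a$, split the integral

$$
\mathcal T_U(x)=\int\Gamma_U(x,y)U(y)\Gamma(y,x)\,\mathrm dy
$$

at $|y-x|=r$. In the inner part, use $\int_{|y|\le r}\Gamma(y)^2\mathrm dy\le Cr$. In the outer part, use $\Gamma\le C/r$ and $\int\Gamma_U(x,y)U(y)\,\mathrm dy\le1$.

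(4) Let $p_t^U=\exp(-t\Gamma_U^{-1})$ and $p_t=p_t^0$. Then $0\preceq p_t^U\preceq p_t$, and the Fourier representation gives $p_t(x,y)\le Ct^{-3/2}$. Hence

$$
\mathcal T_U(x)=2\int_0^\infty\!\!\int\big(p_t(x,y)^2-p_t^U(x,y)^2\big)\,\mathrm dy\,\mathrm dt\le C\int_0^\infty t^{-3/2}\,(1-p_t^U1)(x)\,\mathrm dt.
$$

Moreover, $\Gamma_U(1-p_t^U1)=\int_0^tp_s^U1\,\mathrm ds\le\min(t,M^{-2})$. It follows that

$$
\int\Gamma_U(x,y)\,\mathcal T_U(y)\,\mathrm dy\le C/M.
$$

The non-negative matrix $\Gamma_U\mathcal T_U$ therefore has spectral radius at most $C/M$. It is similar to $\Gamma_U^{1/2}\mathcal T_U\Gamma_U^{1/2}$, which proves the claim.

(5) Let $e_p(x)=\mathrm e^{\mathrm ip\cdot x}$, and fix a test function $\psi$ equal to one on $\Omega$. For $f$ supported in $\Omega$,

$$
|\langle\Gamma^{1/2}f,e_p\rangle|^2=\hat\Gamma(p)\,|\langle f,\psi e_p\rangle|^2\le\hat\Gamma(p)\,\langle\psi e_p,\Gamma^{-1}\psi e_p\rangle\,\|\Gamma^{1/2}f\|_2^2.
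$$

By part (1), $\Gamma^{-1}\le C(-\Delta+M^2)$. The discrete Leibniz rule then bounds the middle factor by $C(\hat p^2+M^2)$. Thus $\|Pe_p\|_2^2\le C$, and

$$
\operatorname{Tr}(PK)=L^{-3}\sum_p\hat K(p)\,\|Pe_p\|_2^2\le CK(0).\qquad∎
$$

## Appendix B: Coupling to the Free Field

We prove Proposition 5. Let $\varphi$ have law $\nu_\Lambda$, and observe $h_t=t\varphi+\beta_t$, where $\beta$ is an independent standard Brownian motion in $L^2(\Lambda)$. The conditional covariance of $\varphi$ at time $t$ is $\Sigma_t=\Sigma_{t,h_t}$. The conditional mean starts at zero, converges to $\varphi$, and has differential $\Sigma_t\,\mathrm d\tilde\beta_t$, where $\tilde\beta$ is the innovation Brownian motion, see, e.g., [27]. Following the idea of [13, 14], we drive a free field by the same noise:

$$
\varphi=\int_0^\infty\Sigma_t\,\mathrm d\tilde\beta_t,\qquad X=\int_0^\infty G_t\,\mathrm d\tilde\beta_t.
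$$

Then $X$ is Gaussian with covariance $\int_0^\infty G_t^2\,\mathrm dt=G$. For $Z=\varphi-X$,

$$
\mathbb E[Z_xZ_y]=\int_0^\infty\mathbb E\big[(\Sigma_t-G_t)^2\big](x,y)\,\mathrm dt, \tag{25}
$$

where the square is an operator product. Put $t_1=2M_0^2$ and split this integral at $T\ge t_1$.

*Times $t\le T$.* By Cauchy–Schwarz and translation invariance, the integrand is bounded in modulus by $\mathbb E\|\Sigma_t-G_t\|_2^2$. Here and below the norm is that of one row of the kernel. Let $e(t)=\mathbb E\Sigma_t(0,0)$. By Itô's isometry,

$$
e(t)=\int_t^\infty\mathbb E\|\Sigma_s\|_2^2\,\mathrm ds.
$$

By (4), Proposition 3 and Lemma 4, $S(0)-e(t_1)\le t_1(S_{t_1}S)(0)\le C$. So the interval $[0,t_1]$ contributes at most $C$. With (P1), (P2) and (P5), we also get

$$
e(t_1)\ge G_{t_1}(0)-C,\qquad e(T)\le G_T(0)+C.
$$

For $t\ge t_1$, Proposition 3 with $2M^2=t$ gives $\|S_t\|_1\le2/t$. Together with (P5), this bounds both $\|S_t-G_t\|_2^2$ and $\|S_t\|_2^2-\|G_t\|_2^2$ by $C/t$.

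By (P2), $\|S_t-\Sigma_t\|_2^2\le\|S_t\|_2^2-\|\Sigma_t\|_2^2$. Therefore

$$
\int_{t_1}^T\mathbb E\|S_t-\Sigma_t\|_2^2\,\mathrm dt\le C\log T+\big(G_{t_1}(0)-G_T(0)\big)-\big(e(t_1)-e(T)\big)\le C\log T.
$$

Altogether, the interval $[0,T]$ contributes at most $C\log T$ to (25).

*Times $t\ge T$.* With $2M^2=t$, we have $|\Sigma_t-G_t|\preceq\Gamma+G_{M^2}$. By (24), the symbol of $(\Gamma+G_{M^2})^2$ differs from that of $4G_{M^2}^2$ by at most $4\hat{\mathcal L}\hat G_{M^2}^3$. The two kernels therefore differ by at most $CM^{-11/4}$, which is integrable in $t$. So this part of (25) is bounded in modulus by $8G_{T/2}(x-y)+C$.

Choosing $T=t_1+(|x-y|+a)^{-3}$ and using (2), we obtain

$$
|\mathbb E[Z_xZ_y]|\le C\log\Big(2+\frac1{|x-y|+a}\Big). \tag{26}
$$

*Continuum limit.* Let $f\in C_0^\infty(\Omega)$. We use (P4) for $\hat p^2>1$. For the remaining modes, the first claim of Lemma 4 gives $L^{-3}\sum_{\hat p^2\le1}\hat S(p)\le C$. Thus

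$$
\limsup_\Lambda\mathbb E\,\varphi(f)^2\le C\|f\|_{-1}^2+C\sup_{|p|\le2}|\hat f(p)|^2\le C\|f\|_{-1}^2.
$$

In the last step we wrote $\hat f(p)=f(\psi e_{-p})$, with $\psi$ as in Appendix A.

Along a subsequence, the joint laws of $(\varphi(f),X(f))$ converge for $f$ in a countable dense set of test functions, and hence for all test functions. By Fatou's lemma, the second moment bounds pass to the limit. Both limiting fields therefore extend continuously to $\widetilde H^{-1}(\Omega)$. By (26) and approximation, every $f\in L^2(\Omega)$ satisfies

$$
\mathbb E\,Z(f)^2\le C_\alpha\iint\frac{|f(x)|\,|f(y)|}{|x-y|^\alpha}\,\mathrm d^3x\,\mathrm d^3y.
$$

If $f\ge0$ and $\int f\le1$, Hölder's inequality bounds the integral by $\big(\iint f(x)f(y)|x-y|^{-1}\big)^\alpha$. Since $|x-y|^{-1}\le CG(x-y)$ on $\Omega\times\Omega$, this proves (10). ∎
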